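# Large deviations for the exploration process of the configuration model without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sample path large deviation principle (LDP) for the exploration process of the configuration model with no moment assumption on the degrees. The rate function is explicit and has a new term that accounts for vertices of diverging degree. We deduce that the LDP of Bhamidi, Budhiraja, Dupuis and Wu holds in its original form if and only if the degrees are uniformly integrable, and that it then also holds for uniform simple graphs. For sublinear maximum degree we also prove an explicit LDP for the collection of all macroscopic components. It gives the LDP for the largest component and the exact exponential cost of having no giant.

## 1. Previous results and what is new

Bhamidi, Budhiraja, Dupuis and Wu [1, 2] proved an LDP for the continuous-time exploration process of the configuration multigraph. They assume that the degree distribution converges and has a bounded moment of order $1+\varepsilon$. To my knowledge this is the best path-level result available.

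The following is known about components.

* In [2] the cost of one component with a prescribed degree profile is computed when the proportion $p_1$ of leaves is zero. The case $p_1>0$ is left open. The large deviations of the largest component are left as conjectures, even for regular graphs.
* Bell, Donderwinkel and van der Hofstad [3] found the exponential rate of the probability of being connected. They assume uniformly integrable degrees, $p_1>0$, and mean degree above 2.
* Bollobás and Riordan [4] proved exponential concentration of the giant under uniform integrability, without identifying the exponent.
* LDPs for all components are known for models with independent edges [5, 6].

This paper has three main results.

1. Theorem 1 removes the moment assumption. It allows a positive fraction of the half-edges to lie at vertices of diverging, or even macroscopic, degree. It also covers the discrete-time chain and, under a condition weaker than uniform integrability, uniform simple graphs.
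2. Theorem 2 gives the exact range of validity of the theorem of [1, 2].
3. Theorem 3 is the LDP for all macroscopic components. Its rate function involves the connectivity exponent $K$ of [1, 2, 3] and a new exponent $F$ for the absence of a giant.

## 2. Statements

### 2.1 Setting

For each $n$ in an infinite set of integers, let $V$ be a finite vertex set with degrees $d_v\ge1$ summing to $2m$. The configuration model is the multigraph given by a uniform perfect matching of the half-edges. Conditioned on being simple, it is the uniform simple graph with these degrees.

Let $n_k$ be the number of vertices of degree $k$. Let $\Delta=d_{(1)}\ge d_{(2)}\ge\cdots$ be the ordered degrees, padded with zeros, and put $D=\sum_{i\le\Delta+1}d_{(i)}$. We assume only
$$
2m/n\to\mu\in(0,\infty),\qquad n_k/n\to p_k,\qquad d_{(i)}/n\to\alpha_i\qquad(k,i\ge1).\tag{A}
$$
Here $n$ is a scale parameter and need not equal $|V|$. Taking $n=m$, **every** sequence of degree sequences with $m\to\infty$ has a subsequence satisfying (A).

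Sums over $k$ run over $1\le k<\infty$ unless indicated. Put $p_\infty=\mu-\sum kp_k$, and note that $p_\infty\ge\sum\alpha_i$. Uniform integrability means $p_\infty=0$. It implies $\Delta=o(n)$. It also implies $D=o(n)$, since $D\le L(\Delta+1)+\sum_{k>L}kn_k$ for every $L$.

We use the exploration of [1]. A half-edge is sleeping, active or dead, and it is *living* if it is not dead. Initially all half-edges sleep. Waking a vertex makes its half-edges active. One step is as follows.

* If no half-edge is active, wake the vertex of a uniform sleeping half-edge. This starts a component.
* Otherwise, pair a uniform active half-edge with a uniform other living half-edge. Wake the vertex of the latter if it sleeps, and kill both half-edges.

Let $A$ and $S$ be the numbers of active and sleeping half-edges, and let $R=(A-1)^++S$. A step wakes the sleeping vertex $v$ with probability $d_v/R$, and then has *type* $d_v$. It pairs two active half-edges with probability $(A-1)^+/R$, and then has *type* $0$. The process stops when $R=0$.

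Steps occur at the rings of an independent Poisson clock of rate $n$. Let $nb^n_k(t)$ be the number of type $k$ steps by time $t$, and put
$$
\sigma^n=\sum_{k\ge0}b_k^n,\qquad w^n=\sum kb_k^n,\qquad \psi^n=w^n-2\sigma^n .
$$
Fix $T>0$. We regard $Z^n=((b^n_k)_{k\ge0},w^n)$ as an element of $E=\mathbb D([0,T];\ell^1)\times L^1[0,T]$, with the Skorokhod topology on the first factor. It determines the process studied in [1], which is
$$
X_0^n=(A-1)/n,\qquad X^n_k=n_k/n-b_k^n,\qquad Y^n=\psi^n-1/n .
$$

### 2.2 The path LDP

Call $x=(b,w)\in E$ *admissible* if the following hold.

* **(a)** Each $b_k$ is absolutely continuous and nondecreasing, $b_k(0)=0$, and $b_k\le p_k$ for $k\ge1$.
* **(b)** The function $g=w-\sum kb_k$ equals $\sum_i\alpha_i1_{[t_i,T]}+g_*$ almost everywhere. Here $t_i\in[0,T]$, and $g_*$ is nondecreasing with values in $[0,p_\infty-\sum\alpha_i]$.

Take $w$ right-continuous, and left-continuous at $T$. Define $\sigma=\sum_{k\ge0}b_k$, $\psi=w-2\sigma$, and
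$$
\eta(t)=\sup_{t'\le t}(-\psi(t'))^+,\qquad \zeta_0=\Gamma(\psi):=\psi+\eta,\qquad \zeta_k=p_k-b_k,
$$
$$
r=\zeta_0+\mu-w=\mu-2\sigma+\eta .
$$
Since $w$ is nondecreasing, the increments of $\eta$ are at most those of $2\sigma$. So $r$ is continuous and nonincreasing, with $r(0)=\mu$. Let $\tau=T\wedge\inf\{t:r(t)=0\}$. Where $r>0$ put
$$
r_0=\zeta_0/r,\qquad r_k=k\zeta_k/r,\qquad r_\infty=(p_\infty-g)/r .
$$
These numbers sum to 1. Where $r=0$ set them all to 0.

Let $\Lambda(u,v)=u\log(u/v)-u+v$, with $\Lambda(0,v)=v$ and $\Lambda(u,0)=\infty$ for $u>0$. Define
$$
I(x)=\int_0^T\Big[\sum_{k\ge0}\Lambda(\dot b_k,r_k)+r_\infty\Big]dt
$$
for admissible $x$, and $I(x)=\infty$ otherwise. When $I(x)<\infty$, this equals
$$
I(x)=\int_0^\tau\Big[1-\dot\sigma+\sum_{k\ge0}\dot b_k\log\frac{\dot b_k}{r_k}\Big]dt. \tag{1}
$$
All LDPs below have speed $n$.

**Theorem 1.** Assume (A).

1. $Z^n$ satisfies the LDP in $E$ with good rate function $I$.
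2. Suppose instead that step $j$ occurs at time $j/n$. Then the LDP holds with the good rate function equal to $I$ on paths with $\sigma(t)\equiv t\wedge\tau$, and to $\infty$ elsewhere.
3. If $D=o(n)$, both statements also hold conditionally on the graph being simple.

**Theorem 2.** Suppose only that $|V|=n$ and $n_k/n\to p_k$ with $\sum p_k=1$. Then $(X^n,Y^n)$ satisfies an LDP in $\mathbb D([0,T];\mathbb R^\infty)\times\mathbb D([0,T];\mathbb R)$ with a good rate function if and only if
$$
\lim_{L\to\infty}\sup_n\sum_{k>L}kn_k/n=0. \tag{UI}
$$
Under (UI) the rate function is the function $I_T$ of [1], and the same LDP holds for the uniform simple graph.

### 2.3 The component LDP

A *profile* is a nonnegative vector $q=(q_1,q_2,\dots;q_\infty)$ with $\|q\|:=\sum kq_k+q_\infty<\infty$. Put $|q|=\sum q_k$ and $\operatorname{ex}(q)=\|q\|/2-|q|$. We use the metric
$$
\sum|q_k-q_k'|+\big|\|q\|-\|q'\|\big| .
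$$
In this metric addition is continuous and the sets $\{\|q\|\le c\}$ are compact.

The profile $q(B)$ of a set $B\subset V$ has $q_k=\#\{v\in B:d_v=k\}/n$ and $q_\infty=0$. By (A), $q(V)\to p=(p_1,p_2,\dots;p_\infty)$. Define
$$
H(q)=\sum q_k\log q_k-\tfrac{\|q\|}2\log\tfrac{\|q\|}2,
$$
$$
K_\beta(q)=\tfrac{\|q\|}2\log(1-\beta^2)-\sum q_k\log(1-\beta^k),\qquad K=\sup_{0\le\beta<1}K_\beta,
$$
$$
F_a(q)=\tfrac{\|q\|}2\log(1+2a)-\sum q_k\log(1+ak),\qquad F=\sup_{a\ge0}F_a .
$$

Let $C=\sup_n2m/n$. Let $\mathcal S$ be the space of countable multisets $\mathbf q=\{q^1,q^2,\dots\}$ of nonzero profiles with $\sum_i\|q^i\|\le C$. We list entries by decreasing $\|q^i\|$ and pad with infinitely many zeros. The distance between two multisets is the infimum, over bijections, of the largest distance between matched profiles. Since $\|q^i\|\le C/i$, a diagonal argument shows that $\mathcal S$ is compact.

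**Theorem 3.** Assume (A) and $\Delta=o(n)$. The multiset $\mathbf C^n$ of profiles of all components satisfies the LDP in $\mathcal S$ with good rate function
$$
J(\mathbf q)=\sum_i(H+K)(q^i)+(H+F)(s)-H(p),\qquad s=p-\sum_iq^i,
$$
where $J(\mathbf q)=\infty$ if $s$ has a negative coordinate. If $D=o(n)$, the same holds for the uniform simple graph.

**Corollary 4.** The following hold in either model, under the corresponding hypotheses of Theorem 3.

1. Let $C_{\max}$ be the number of vertices in the largest component. Then $C_{\max}/n$ satisfies the LDP with rate $J_{\max}(u)=\inf\{J(\mathbf q):\max_i|q^i|=u\}$.
2. If $p_\infty=0$, the cost of having no giant is
$$
J_{\max}(0)=\sup_{a\ge0}\sum p_k\Big[\frac k2\log(1+2a)-\log(1+ak)\Big].
$$
3. For $d$-regular graphs on $n$ vertices with $d\ge3$, and for $0<u\le1$ with $j=\lfloor1/u\rfloor$,
$$
J_{\max}(u)=\big(1-\tfrac d2\big)\big[ju\log u+(1-ju)\log(1-ju)\big].
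$$
4. Let $q^1,\dots,q^l$ be nonzero profiles with $s=p-\sum_iq^i\ge0$. Consider the probability that there are $l$ distinct components with profiles within $\delta$ of these. As $n\to\infty$ and then $\delta\to0$, its exponential decay rate is $\sum_i(H+K)(q^i)+H(s)-H(p)$.

Part 3 settles the regular case left open in [2]. Part 4 with $l=1$ removes the restriction $p_1=0$ from [2]. That special case is closely related to [3], through a first moment argument.

## 3. Preliminaries

We use a standard criterion [7, Theorem 4.1.11 and Lemma 1.2.18]. Suppose $Z^n$ is exponentially tight and, for every $x$,
$$
\lim_{\delta\to0}\limsup_n\tfrac1n\log P(Z^n\in B(x,\delta))\le-I(x)\le\lim_{\delta\to0}\liminf_n\tfrac1n\log P(Z^n\in B(x,\delta)).
$$
Then the LDP holds and $I$ is a good rate function. We call these inequalities the local upper and lower bounds.

Our $Z^n$ is exponentially tight. Indeed, $b^n$ takes values in the compact set $\{b\ge0:b_0+\sum kb_k\le2C\}$ of $\ell^1$. Its $\ell^1$-increments are bounded by those of the scaled Poisson clock, which is exponentially tight. Finally, $w^n$ is monotone and bounded, so it lies in a fixed compact subset of $L^1$.

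Write $z^n=(A-1)^+/n$ and $r^n=R/n$, and define $\eta^n$ from $\psi^n$ as above. If $c$ components have been started, then $A=n\psi^n+2c$. We always have $A\ge0$, and $A=0$ just before a component starts. Hence $2c-2\le n\eta^n\le2c$, which gives
$$
|z^n-\Gamma(\psi^n)|\le1/n,\qquad |r^n-(2m/n-2\sigma^n+\eta^n)|\le1/n. \tag{2}
$$
Each step creates an edge or starts a component, so at most $A+S\le R+1$ steps remain. Thus
$$
\sigma^n(T)-\sigma^n(t)\le r^n(t)+1/n,\qquad 0\le 2m/n-w^n(t)\le r^n(t). \tag{3}
$$

**Lemma 5.** Let $\sigma^n,w^n$ be nonnegative nondecreasing functions with $\sigma^n(0)=0$. Suppose $\sigma^n\to\sigma$ uniformly, with $\sigma$ continuous, and $w^n\to w$ in $L^1$. Then $\eta^n\to\eta$ uniformly, and $\Gamma(\psi^n)(t)\to\Gamma(\psi)(t)$ at every continuity point $t\in(0,T)$ of $w$.

*Proof.* By monotonicity, $w^n\to w$ at those points. Choose finitely many of them that cut $[0,T]$ into intervals on which $\sigma$ increases by less than $\varepsilon$. Restrict the supremum defining $\eta(t)$ to these points, with value 0 if none lies in $[0,t]$. This changes it by at most $2\varepsilon$, because $w$ is nonnegative and nondecreasing. The same is true of $\eta^n(t)$ for large $n$. Both claims follow. ∎

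By (2) and Lemma 5, if trajectories of the exploration converge in $E$ to an admissible $x$, then
$$
r^n\to r\text{ uniformly},\qquad z^n\to\zeta_0\text{ almost everywhere}. \tag{4}
$$

## 4. Proof of Theorem 1

### 4.1 The local upper bound

We may assume that $x$ is a subsequential limit of possible trajectories. Otherwise some neighbourhood of $x$ has probability zero for large $n$. Then each $b_k$ is nondecreasing, $b_k(0)=0$, and $b_k\le p_k$ for $k\ge1$.

Condition (b) also holds. Pass to a subsequence along which the waking time of the $i$-th largest vertex, truncated at $T$, converges to some $t_i$ for every $i$. Fix $L$ and finitely many indices $i$ with $\alpha_i>0$. Subtract from $w^n$ the contributions of these vertices and of all vertices of degree at most $L$. The remainder is nonnegative, nondecreasing, and bounded by $1/n$ times the total degree of the other vertices. Let $n\to\infty$, and then let $L$ and the set of indices increase. This gives (b).

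Suppose $\sigma$ is not absolutely continuous. Then there is $c>0$ such that, for every $\varepsilon\in(0,c)$, $\sigma$ increases by more than $c$ over some finite union of intervals of total length at most $\varepsilon$. The endpoints can be taken to be $0$, $T$, or continuity points of $b$. For $Z^n$ near $x$, the clock rings at least $cn$ times in this union. That has probability at most $(e\varepsilon/c)^{cn}$, so the local exponent is $-\infty$.

So assume that $x$ is admissible. By (3) and (4), the integrand of $I$ vanishes after $\tau$. Fix $T'<\tau$ and $L$. Merge the types above $L$ into one type $*$, with
$$
b_*=\sum_{k>L}b_k,\qquad r_*=1-\sum_{0\le k\le L}r_k .
$$
Let $r^n_k$ be the current probability of a type $k$ step. For continuous functions $\theta_k$, $k\in\{0,\dots,L,*\}$, the variable
$$
\exp\Big(n\sum_{k\in\{0,\dots,L,*\}}\int_0^{T'}\big[\theta_k\,db_k^n-(e^{\theta_k}-1)r_k^n\,dt\big]\Big)
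$$
has mean 1, being the usual exponential martingale. Along trajectories converging to $x$, (4) gives $r_k^n\to r_k$ boundedly and almost everywhere on $[0,T']$. By Markov's inequality, the local exponent is therefore at most
$$
-\sum_{k\in\{0,\dots,L,*\}}\int_0^{T'}\big[\theta_k\dot b_k-(e^{\theta_k}-1)r_k\big]dt .
$$
By dominated convergence this extends to bounded measurable $\theta_k$. Optimising pointwise, with truncation, turns the integrands into $\Lambda(\dot b_k,r_k)$.

As $L\to\infty$ we have $\dot b_*\to0$ and $r_*\to r_\infty$ almost everywhere. Since $\Lambda$ is lower semicontinuous, $\liminf\Lambda(\dot b_*,r_*)\ge r_\infty$. Fatou's lemma, followed by $T'\uparrow\tau$, gives the bound $-I(x)$.

### 4.2 The local lower bound

Let $I(x)<\infty$. We may assume $r(T)>0$. Otherwise restrict $x$ to $[0,T']$, with $T'<\tau$ close to $\tau$. This does not increase the cost. Moreover $r(T')$ is small and $b$ is constant after $\tau$. So by (3) and (4), closeness to $x$ on $[0,T']$ forces closeness on $[0,T]$.

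We prove a slightly stronger statement, which is needed for simple graphs.

**Proposition 6.** Let $I(x)<\infty$ and $r(T)>0$. Let $O$ be an open neighbourhood of $x$, and let $\delta_n\to0$ be positive. Let $G_n$ be the event that $z^n(t-)\ge\delta_n$ at every time $t\le T$ of a type 0 step. Then
$$
P(Z^n\in O,\ G_n)\ge e^{-nI(x)-o(n)} .
$$

*Proof.* We change the law of the *labelled trajectory*, which records the step times in $[0,T]$ and which vertex, if any, each step wakes.

**Step 1: waking times.** Choose $L_n\to\infty$, with $L_n\le\sqrt n$, so slowly that $n_k/(np_k)\to1$ uniformly over $k\le L_n$ with $p_k>0$. Call vertices with these degrees *ordinary*, and all others *exceptional*. There are $o(n)$ exceptional vertices, of total degree $np_\infty+o(n)$.

We assign times $u_v\in[0,T]$ to the exceptional vertices so that $n^{-1}\sum_v d_v1_{[u_v,T]}\to g$ in $L^1$. For $i$ up to a slowly growing bound and with $\alpha_i>0$, give the $i$-th largest vertex the time $t_i$. The remaining exceptional vertices have maximum degree $o(n)$ and total degree $n(p_\infty-\sum\alpha_i)+o(n)$. List them in any order. Give each the first time at which $ng_*$ reaches the cumulative degree of the list up to that vertex, or $T$ if there is no such time.

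Choose $\varepsilon_n\to0$ so slowly that $\log(1/\varepsilon_n)$ times the number of exceptional vertices is $o(n)$. Under the new law $Q$, the vertices wake at independent times $\Theta_v$.

* For exceptional $v$, $\Theta_v$ is uniform on a subinterval of $[0,T]$ of length $\varepsilon_n$ containing $u_v$.
* For ordinary $v$ of degree $k$, $\Theta_v$ has density $\dot b_k/p_k$ on $[0,T]$, and $\Theta_v=\infty$ with probability $\zeta_k(T)/p_k$.

By the law of large numbers and $\sum kp_k<\infty$, we have $(b^n_k)_{k\ge1}\to(b_k)_{k\ge1}$ uniformly in $\ell^1$, and $w^n\to w$ in $L^1$. These and all later limits in this proof are in $Q$-probability.

**Step 2: type 0 steps.** Under $Q$, type 0 steps are proposed by an independent Poisson process of intensity $n\dot b_0(t)$. A proposal at time $t$ is accepted exactly when
$$
\chi(t):=1\{z^n(t-)\ge\max(\zeta_0(t)/2,\ \delta_n)\}=1 .
$$
The resulting trajectory is possible for the exploration, and $Q(G_n)=1$.

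Let $\tilde\psi^n$ be defined like $\psi^n$, but counting all proposals. Then $\psi^n-\tilde\psi^n$ is nonnegative and nondecreasing. Since
$$
\Gamma(\psi)(t)=\max\Big(\psi(t),\ \sup_{t'\le t}[\psi(t)-\psi(t')]\Big),
$$
we get $\Gamma(\psi^n)\ge\Gamma(\tilde\psi^n)$. By Lemma 5, $\Gamma(\tilde\psi^n)(t)\to\zeta_0(t)$ for almost every $t$. So by (2), $Q(\chi(t)=0)\to0$ for almost every $t$ with $\zeta_0(t)>0$.

As $I(x)<\infty$, we have $\dot b_0=0$ almost everywhere on $\{\zeta_0=0\}$. The expected number of rejections is therefore $n\int\dot b_0\,Q(\chi=0)\,dt=o(n)$. Hence $Z^n\to x$, and (4) holds in probability.

**Step 3: the likelihood ratio.** Under $P$, a sleeping vertex $v$ wakes at rate $d_v/r^n$, and type 0 steps occur at rate $nz^n/r^n$. Let $f_v$ be the density of $\Theta_v$ on $[0,T]$. Put $\xi_v=\log(f_v(\Theta_v)/d_v)$ if $\Theta_v\le T$, and $\xi_v=\log Q(\Theta_v=\infty)$ otherwise. Comparing the densities of the labelled trajectory gives
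$$
\frac1n\log\frac{dQ}{dP}=\int1_{\{r^n>0\}}dt+\int\log r^n(t-)\,d\sigma^n+\frac1n\sum_v\xi_v+\int\log\frac{\dot b_0(t)}{z^n(t-)}\,db_0^n-\int\chi\dot b_0\,dt. \tag{5}
$$
The first term is at most $T$. The second tends to $\int\dot\sigma\log r\,dt$, by (4) and $r(T)>0$. The last integral tends to $b_0(T)$.

For the other two terms we use $u|\log(u/v)|\le\Lambda(u,v)+u+v$. Since $\log r$ is bounded, this gives
$$
\sum_{k\ge0}\int\dot b_k\Big|\log\frac{\dot b_k}{r\,r_k}\Big|\,dt<\infty. \tag{6}
$$

Consider the third term. Exceptional vertices have $\xi_v\le\log(1/\varepsilon_n)$, so they contribute at most $o(1)$. For ordinary $v$ of degree $k$, note that
$$
\frac{\dot b_k}{kp_k}=\frac{\dot b_k}{r\,r_k}\cdot\frac{\zeta_k}{p_k},\qquad
\int\dot b_k\log\frac{\zeta_k}{p_k}\,dt+\zeta_k(T)\log\frac{\zeta_k(T)}{p_k}=-b_k(T).
$$
Both summands on the left of the last identity are nonpositive. Therefore
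$$
p_kE_Q\xi_v=\int\Big[\dot b_k\log\frac{\dot b_k}{r\,r_k}-\dot b_k\Big]dt,
$$
and by (6) the numbers $p_kE_Q|\xi_v|$ are summable over $k$. By the law of large numbers, the contribution of the ordinary vertices converges to the sum over $k\ge1$ of the last display.

In the fourth term, write the logarithm as $\log(\dot b_0/\zeta_0)+\log(\zeta_0/z^n(t-))$. The first part contributes $\int\dot b_0\log(\dot b_0/(rr_0))\,dt+o(1)$. This follows from (6), the law of large numbers for the proposals, and dominated convergence for the rejected ones. The positive part of the second contributes, in expectation,
$$
\int\dot b_0\,E_Q\big[\chi\log^+(\zeta_0/z^n)\big]dt .
$$
This tends to 0, because the bracket is at most $\log2$ and tends to 0 in probability for almost every $t$ with $\zeta_0(t)>0$.

Adding the terms and using (1), we see that (5) is at most $I(x)+\varepsilon$ with $Q$-probability tending to 1, for every $\varepsilon>0$. Hence $P(Z^n\in O,G_n)\ge(1-o(1))e^{-n(I(x)+\varepsilon)}$. ∎

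This proves part 1.

### 4.3 Simple graphs

The next lemma is an instance of McKay's switching method. A parameter like $D$ is used in switching arguments by Gao and Ohapkin [8]. Its role is that a vertex and its neighbours carry at most $D$ half-edges.

**Lemma 7.** Fix a partial matching whose graph is simple, and suppose it leaves $N\ge8D$ half-edges unmatched. A uniform completion is simple with probability at least $e^{-2D}$.

*Proof.* Define the *defect* of a completion as its number of edges minus its number of adjacent pairs of distinct vertices. Let $M_j$ be the number of completions with defect $j$, and put $M_{-1}=0$.

A completion with defect $j\ge1$ has at least $2j$ ordered new pairs $(e,f)$ that are loops or belong to multiple edges. For each of these, at least $N-4D\ge N/2$ ordered new pairs $(e',f')$ avoid the vertices of $e,f$ and their neighbours. Replace the two pairs by $\{e,e'\}$ and $\{f,f'\}$.

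Removing $ef$ destroys no adjacency. Removing $e'f'$ destroys at most one, and none if it is a loop. The new pairs create two adjacencies, or one if both old pairs were loops. So the defect drops by 1 or 2.

The switching is determined by its result and by $(e,f)$. In the result, $e$ and $f$ lie at equal or adjacent vertices, so there are at most $ND$ choices of $(e,f)$. Therefore
$$
jM_j\le D(M_{j-1}+M_{j-2}).
$$
The polynomial $M(z)=\sum_j M_jz^j$ thus satisfies $M'\le2DM$ on $[0,1]$, and $M(1)\le e^{2D}M(0)$. ∎

Let $D=o(n)$. Lemma 7 gives $P(\text{simple})\ge e^{-o(n)}$. So upper bounds and exponential tightness survive the conditioning.

For the lower bound, apply Proposition 6 with $\delta_n=\sqrt{D/n}$ and with $O$ small. Condition on a labelled trajectory in $\{Z^n\in O\}\cap G_n$. Steps that wake a vertex create no loop or multiple edge.

The transition probabilities of the labelled trajectory depend only on its own past. So at a type 0 step, given also the earlier pairings, the partner is still uniform among $A-1\ge n\delta_n$ half-edges. At most $D$ of these create a loop or multiple edge. The graph built by time $T$ is therefore simple with conditional probability at least $(1-\delta_n)^m=e^{-o(n)}$.

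At time $T$, at least $nr(T)/2\ge8D$ half-edges are living, and they are matched uniformly. By Lemma 7, simplicity of the whole graph costs a further factor $e^{-2D}$. This proves part 3 for the Poisson clock.

### 4.4 Discrete time

Let $\hat Z^n$ be the process with step $j$ at time $j/n$. It is exponentially tight for the same reasons as $Z^n$. By (3), (4) and the argument for (b) in Section 4.1, its possible limits are admissible and satisfy $\sigma(t)=t\wedge\tau$. Fix an admissible $x$ with this property.

In both models $Z^n=\hat Z^n\circ\pi^n$, where the scaled clock $\pi^n$ is independent of $\hat Z^n$. Two deterministic implications hold along any subsequence.

* If $\hat Z^n\to x$ and $\pi^n\to\mathrm{id}$ uniformly, then $Z^n\to x$. This uses the monotonicity of $\hat w^n$ and the fact that $\hat b^n$ is 1-Lipschitz up to an error $1/n$.
* If $Z^n\to x$, then $\pi^n=\sigma^n\to\mathrm{id}$ on $[0,t]$ for each $t<\tau$. The same two properties and (3) then give $\hat Z^n\to x$.

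Since $\pi^n\to\mathrm{id}$ in probability, the local exponents of $Z^n$ and $\hat Z^n$ at $x$ agree. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

**Sufficiency.** Under (UI), assumption (A) holds with $p_\infty=0$ and $D=o(n)$. All $b^n$ take values in the compact set
$$
\mathcal K=\Big\{b\ge0:\ b_0\le C,\ \ \sum_{k>L}kb_k\le\sup_n\sum_{k>L}kn_k/n\ \text{ for all }L\ge0\Big\},
$$
on which $b\mapsto\sum kb_k$ is continuous. With $\psi=\sum_{k\ge0}(k-2)b_k$, the map $b\mapsto(\zeta,\psi)$ is therefore continuous on $\mathbb D([0,T];\mathcal K)$. It is also injective. By (2), it sends $b^n$ to within a deterministic $o(1)$ of $(X^n,Y^n)$. Theorem 1 and the contraction principle give the LDP in both models, with rate $\sum_{k\ge0}\int\Lambda(\dot b_k,r_k)\,dt$.

The rate $I_T$ of [1] is the infimum of $\sum_{k\ge0}\int_0^T\!\int_0^1\Lambda(\varphi_k(t,y),1)\,dy\,dt$ over $\varphi_k\ge0$ with $\int_0^{r_k(t)}\varphi_k(t,y)\,dy=\dot b_k(t)$. By Jensen's inequality the inner integral is at least $\Lambda(\dot b_k,r_k)$. Equality holds for $\varphi_k=\dot b_k/r_k$ on $[0,r_k)$ and $\varphi_k=1$ elsewhere. So the two rates agree.

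**Necessity.** Suppose (UI) fails. Then along a subsequence there are $c>0$ and $L_n\to\infty$ such that vertices of degree at least $L_n$ carry at least $2cm$ half-edges. This is immediate if $m/n$ is bounded. Otherwise take $L_n=m/n$ and $c=1/2$.

Until $cm$ half-edges have been woken, each step wakes such a vertex with probability at least $c/2$. Since $m\ge n/2$, the process $w^n$ reaches $c/2$ after $o(n)$ steps, with probability tending to 1. Thus, for every $\varepsilon>0$,
$$
P\Big(\sup_{t\le\varepsilon}Y^n(t)\ge c/4\Big)\to1,
$$
while $Y^n(0)\to0$. So $Y^n$ is not tight in the Skorokhod topology. A sequence in a Polish space that satisfies an LDP with a good rate function is tight, so no such LDP holds. ∎

## 6. Proof of Theorem 3

### 6.1 Elementary facts

The functions $H$, $K_\beta$ and $F_a$ are continuous on $\{\|q\|\le c\}$, because the tails of their series are uniformly small. For $H$ use $u\log(1/u)\le2u\log k+k^{-2}$.

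Put $K_*(q)=\frac{\|q\|}2\log2-\sum q_k\log k$. As $\beta\uparrow1$ and $a\to\infty$,
$$
K_\beta(q)=\operatorname{ex}(q)\log(1-\beta)+K_*(q)+o(1),\qquad F_a(q)=\operatorname{ex}(q)\log a+K_*(q)+o(1). \tag{7}
$$
So $K=\infty$ when $\operatorname{ex}<0$, and $F=\infty$ when $\operatorname{ex}>0$. When $\operatorname{ex}=0$, both are at least $K_*$.

The functions $K$ and $K_*$ are positively homogeneous, $K\ge0$, and
$$
H(cq)=cH(q)-\operatorname{ex}(q)\,c\log c. \tag{8}
$$
It follows that $(H+K)(q)\ge-\mathrm{const}\cdot\|q\|$ for $\|q\|\le1$. Hence the series in $J$ is well defined in $(-\infty,\infty]$.

Now prescribe the degree counts of an ordered partition of $V$ into a fixed number of blocks $B_j$, with even total degrees $2m_j$. Write $n_{k,j}$ for these counts. The expected number of such partitions with no edge between different blocks is
$$
\prod_k\frac{n_k!}{\prod_jn_{k,j}!}\cdot\frac{\prod_j(2m_j-1)!!}{(2m-1)!!}=\exp\Big(-n\Big[\sum_jH(q(B_j))-H(q(V))\Big]+O(\sqrt n\log n)\Big). \tag{9}
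$$
This is Stirling's formula, since only $O(\sqrt n)$ distinct degrees occur. Given that no edge joins different blocks, the blocks carry independent configuration models. There are $e^{O(\sqrt n)}$ choices of degree counts, because the counts of a block form a partition of an integer at most $2m$.

Finally, let $\omega(c)=\int_0^C\log(1+c/u)\,du$. This function is continuous, $\omega(0)=0$, and
$$
\prod_{j\le2m}(1+cn/j)\le e^{n\omega(c)} .
$$
In particular, $V$ has at most $e^{n\omega(c)}$ subsets of size at most $cn$.

### 6.2 The local upper bound

**Lemma 8.** For every degree sequence and all $\beta\in[0,1)$, $a\ge0$ and $h\ge1$,
$$
P(\text{connected})\le\frac{2m}{1-\beta}\cdot\frac{\prod_v(1-\beta^{d_v})}{(1-\beta^2)^m},
$$
$$
P(\text{every component has at most }h\text{ half-edges})\le\frac{\prod_v(1+ad_v)}{(1+2a)^m}\prod_{j=1}^m\Big(1+\frac{(1+2a)h}j\Big).
$$

*Proof.* For the first bound we may assume $\beta=e^{-t}>0$. We use the clocks of Janson and Luczak [9]. Give each half-edge an independent exponential clock of rate 1, and start exploring at a fixed vertex $v_0$. Pair each chosen active half-edge with the other living half-edge whose clock rings next.

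By lack of memory, the matching is uniform and independent of the total duration $\Theta$. The duration is a sum of independent exponentials with rates $2j-1$, $1\le j\le m$. The exponential density of rate $2j-1$ is at least $(2j-1)/(2j)$ times that of rate $2j$. A sum of independent exponentials of rates $2,4,\dots,2m$ has the law of the maximum of $m$ exponentials of rate 2. So
$$
P(\Theta\le t)\ge(1-\beta^2)^m/(2m).
$$
If the graph is connected and $\Theta\le t$, then every $v\ne v_0$ has a clock that rings by time $t$. Hence
$$
P(\text{connected})\,P(\Theta\le t)\le\prod_{v\neq v_0}(1-\beta^{d_v}),
$$
which gives the first bound.

For the second bound, let $N=A+S$ and define
$$
\Phi_c=(1+2c)^{-N/2}\prod_{v\text{ sleeping}}(1+cd_v),\qquad \Phi=\min_{0\le c\le a}\Phi_c .
$$
A step that starts a component does not increase $\Phi$. Consider a step with $1\le A\le h$, and let $c$ be a current minimiser. Then
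$$
\sum_{v\text{ sleeping}}\frac{d_v}{1+cd_v}\le\frac N{1+2c}.
$$
For $c=0$ this says $S\le N$, and for $c>0$ it says $\partial_c\log\Phi_c\le0$. Keeping the same $c$ after the step, the expected next value of $\Phi$ is at most
$$
\Phi\cdot\frac{1+2c}{N-1}\Big(A-1+\sum_{v\text{ sleeping}}\frac{d_v}{1+cd_v}\Big)\le\Phi\cdot\Big(1+\frac{(1+2a)h}{N-1}\Big).
$$
Therefore $\Phi\prod_{j\le N/2}(1+(1+2a)h/j)$, set to zero once $A>h$, is a supermartingale. Its final value is 1 on the event in question. Its initial value is at most the claimed bound. ∎

Fix $\mathbf q\in\mathcal S$ and a finite $l$ not exceeding its number of nonzero entries. Suppose $\mathbf C^n$ is within a small $\delta$ of $\mathbf q$. Then $V$ splits into $l$ components with profiles within $\delta$ of $q^1,\dots,q^l$, and one further block. The components of that block have at most $(\|q^{l+1}\|+\delta)n$ half-edges each.

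Put $s^l=p-\sum_{i\le l}q^i$. By compactness, such a splitting is impossible for small $\delta$ and large $n$ unless $s^l\ge0$. In that case the last block has profile within $l\delta+o(1)$ of $s^l$. By a union bound, (9) and Lemma 8, the local exponent is at most
$$
-\sum_{i\le l}(H+K_{\beta_i})(q^i)-(H+F_a)(s^l)+H(p)+\omega\big((1+2a)\|q^{l+1}\|\big).
$$
Optimise over the $\beta_i$. Then let $l$ increase to the number of nonzero entries, so that $s^l\to s$ and $\|q^{l+1}\|\to0$. Finally optimise over $a$. This gives $-J(\mathbf q)$. When $D=o(n)$, Lemma 7 transfers the bound to simple graphs.

### 6.3 Building blocks for the lower bound

**Lemma 9.** Let $B\subset V$ have even total degree, with $q(B)\to q\ne0$. Let $\gamma>0$. The configuration model on $B$ has the following properties.

1. If $\operatorname{ex}(q)>0$, then with probability at least $e^{-nK(q)-o(n)}$ one component contains all but at most $\gamma n$ half-edges.
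2. If $\sum_{v\in B}(d_v-2)=-2$, or if all degrees equal 2, then the graph is connected and simple with probability at least $e^{-nK_*(q)-o(n)}$.
3. If $q_\infty=0$, $q_1>0$ and $\sum k(k-2)q_k\le0$, then with probability $e^{-o(n)}$ every component has at most $\gamma n$ half-edges.

If $D=o(n)$, simplicity may be added to the events in parts 1 and 3.

*Proof.* In parts 1 and 3 we apply Theorem 1 to $B$. The last assertion then follows from Theorem 1(3) and Lemma 7.

*Part 1.* The path we use explores the giant of a larger graph. This interpretation of $K$ is due to [3].

By (7), $K_\beta(q)$ has a maximiser $\beta\in[0,1)$. If $\beta=0$ then $q_1=0$, since the derivative at 0 is $q_1$. Put $\hat q_k=q_k/(1-\beta^k)$ and $\hat\mu=\|q\|/(1-\beta^2)$. The equation $\beta\,\partial_\beta K_\beta=0$ has the two equivalent forms
$$
\hat\mu=\sum k\hat q_k+q_\infty,\qquad \hat\mu\beta^2=\sum k\hat q_k\beta^k. \tag{10}
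$$
For $q_\infty=0$ this is the equation defining $\beta$ in [1, 2, 3], so our $K$ agrees with theirs.

The function $\phi(u)=\hat\mu u-\sum k\hat q_ku^{k-1}$ is concave, with $\phi(\beta)=0$ and $\phi(1)=q_\infty$. If $q_\infty=0$ it is strictly concave, because $\operatorname{ex}(q)>0$. So $\phi>0$ on $(\beta,1)$.

Take $T=\|q\|/2$ and $u=u(t)=\sqrt{1-2t/\hat\mu}$, which decreases from 1 to $\beta$. Define
$$
g\equiv q_\infty,\qquad b_k=\hat q_k(1-u^k),\qquad b_0=t-\sum b_k .
$$
Then $\dot b_0=\phi(u)/(\hat\mu u)\ge0$, so the path is admissible. By (10), $\zeta_0=\psi=u\phi(u)$ and $r=\hat\mu(u^2-\beta^2)$. Consequently
$$
\frac{\dot b_0}{r_0}=1-\frac{\beta^2}{u^2},\qquad \frac{\dot b_k}{r_k}=\frac{1-\beta^2/u^2}{1-\beta^k/u^k}\quad\text{when }q_k>0 .
$$
Let $\lambda(c)=\int_c^1\log(1-c/y)\,dy=c\log c+(1-c)\log(1-c)$. By (1) and (10), the cost of the path is
$$
\frac{\hat\mu}2\lambda(\beta^2)-\sum\hat q_k\lambda(\beta^k)=K_\beta(q)=K(q).
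$$
Trajectories close enough to this path have $A\ge n\psi^n>0$ throughout $[\varepsilon,T-\varepsilon]$. So a single component has at least $(T-3\varepsilon)n$ edges. Take $\varepsilon$ small.

*Part 2.* Let $N=|B|$. In the first case there are $(N-2)!/\prod_v(d_v-1)!$ trees with the given degrees. The probability of obtaining a tree is therefore
$$
\frac{(N-2)!\prod_vd_v}{(2N-3)!!}\ge\frac1N\prod_v\frac{d_v}2=e^{-nK_*(q)-o(n)} .
$$
In the second case $K_*(q)=0$, and a single cycle has probability $2^{N-1}(N-1)!/(2N-1)!!\ge1/(2N)$.

*Part 3.* We use the subcritical fluid limit from [1]. Take $T=|q|$, $b_0=g=0$ and $b_k=q_k(1-u^k)$, where $u(t)$ is determined by $\sum b_k=t$. Then $\dot b_k=kq_ku^k/\sum_jjq_ju^j$. For $0<u<1$,
$$
\sum k(k-2)q_ku^k\le q_1(u^3-u)<0 .
$$
So $\psi$ is strictly decreasing, $\zeta_0=0$ and $\dot b_k=r_k$. The cost is zero.

Along trajectories converging to this path, $\psi^n\to\psi$ uniformly, because $w$ increases continuously from $0$ to $\|q\|$. While one component is explored, $\psi^n$ never falls more than $2/n$ below its value just before that component started. So each component takes $o(n)$ steps in $[0,T]$, uniformly over components. By (3) and $r(T)=0$, only $o(n)$ steps remain after $T$. ∎

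The next lemma realises the cost $F$ by splitting off large trees until the remainder is no longer supercritical. A similar picture holds for uniform random forests [10].

**Lemma 10.** If $F(s)<\infty$, then $s=y+f$ for profiles $y,f$ such that $\operatorname{ex}(f)=0$, $y$ is zero or satisfies the hypotheses of Lemma 9(3), and
$$
H(y)+(H+K_*)(f)\le(H+F)(s).
$$

*Proof.* By (7), $\operatorname{ex}(s)\le0$. If $\operatorname{ex}(s)=0$, take $f=s$ and $y=0$. Otherwise $s_1>0$, and by (7) $F_a(s)$ has a maximiser $a<\infty$. Put $y_k=s_k/(1+ak)$, $y_\infty=0$ and $f=s-y$.

For $c>0$ we have
$$
(1+2c)\,\partial_cF_c(s)=\|s\|-(1+2c)\sum\frac{ks_k}{1+ck}=s_\infty+c\sum\frac{k(k-2)s_k}{1+ck}.
$$
If $a=0$, maximality forces $s_\infty=0$ and $\sum k(k-2)s_k\le0$. Then $y=s$ and $f=0$, and we are done.

If $a>0$, the display vanishes at $c=a$. So $\sum k(k-2)y_k\le0$ and $\|s\|=(1+2a)\|y\|$. Since $f_k=aky_k$, we get $|f|=a\|y\|=\|f\|/2$, that is, $\operatorname{ex}(f)=0$. Substituting,
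$$
(H+K_*)(f)=\sum f_k\log y_k-\frac{\|f\|}2\log\frac{\|y\|}2 .
$$
Adding $H(y)$ gives $\sum s_k\log y_k-\frac{\|s\|}2\log\frac{\|y\|}2$, which equals $H(s)+F_a(s)$. ∎

### 6.4 The local lower bound

Let $J(\mathbf q)<\infty$. Then $\operatorname{ex}(q^i)\ge0$ for all $i$, and $s=y+f$ as in Lemma 10. Fix integers $l,M$ and small $\varepsilon,\gamma>0$. Consider the following target profiles, which sum to $p$:

* $(1-\varepsilon)q^i$ for $i\le l$;
* $M$ copies of $(1-\varepsilon)f/M$;
* $(1-\varepsilon)y$;
* the *reserve* $q^*=\varepsilon p+(1-\varepsilon)\sum_{i>l}q^i$.

Zero profiles are omitted.

We can partition $V$ into blocks whose profiles converge to these targets. Split each ordinary degree class (Section 4.2) proportionally. Distribute the exceptional vertices greedily to match the $\infty$-coordinates, which is possible because $\Delta=o(n)$.

Next adjust the blocks other than the reserve, without changing the limits.

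* If a target has $\operatorname{ex}=0$ and a positive first coordinate, exchange $o(n)$ leaves with the reserve so that $\sum(d_v-2)=-2$. The reserve has enough leaves, since $q_1^*\ge\varepsilon p_1>0$.
* If a target has $\operatorname{ex}=0$ and first coordinate zero, it is concentrated on degree 2. Move all vertices of other degrees to the reserve.
* In each remaining block, make the total degree even by moving at most one vertex to the reserve.

The reserve then also has even total degree.

Call an ordered partition with these degree counts *good* if no edge joins different blocks and every block other than the reserve has the relevant property from Lemma 9. In the simple graph case, require also that all blocks are simple. For the reserve this costs $e^{-o(n)}$ by Lemma 7.

By (8), (9), Lemma 9, and $K_*\le K$ on $\{\operatorname{ex}=0\}$, the expected number of good partitions is at least $e^{-nJ_{l,\varepsilon}-o(n)}$, where
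$$
J_{l,\varepsilon}=\sum_{i\le l}(H+K)((1-\varepsilon)q^i)+(H+K_*)((1-\varepsilon)f)+H((1-\varepsilon)y)+H(q^*)-H(p).
$$

Given the matching, a good partition is determined by the reserve and the blocks of the first two kinds. Each of those at most $l+M$ blocks is determined by one vertex of its main component and at most $\gamma n$ further vertices. So the number of good partitions never exceeds
$$
\exp\big(n[\omega(\|q^*\|)+(l+M)\omega(\gamma)]+o(n)\big).
$$
Dividing the expectation by this bound, a good partition exists with probability at least
$$
\exp\big(-n[J_{l,\varepsilon}+\omega(\|q^*\|)+(l+M)\omega(\gamma)]-o(n)\big).
$$
On this event $\mathbf C^n$ is within $O(\gamma+\|q^*\|+1/M)+o(1)$ of $\mathbf q$, with an implied constant depending only on $\mu$.

Given a neighbourhood of $\mathbf q$, fix $M$ large. Let $\gamma\to0$, then $\varepsilon\to0$, and then let $l$ increase to the number of nonzero entries. Then $\|q^*\|\to0$, and by Lemma 10 the limit of $J_{l,\varepsilon}$ is at most $J(\mathbf q)$. This is the local lower bound in both models. Since $\mathcal S$ is compact, Theorem 3 follows. ∎

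### 6.5 Proof of Corollary 4

Part 1 is the contraction principle, since $\mathbf q\mapsto\max_i|q^i|$ is continuous.

For part 2, let $p_\infty=0$. The only multiset with $s\ge0$ and $\max_i|q^i|=0$ is the empty one, and its cost is $F(p)$.

For part 3, all relevant profiles are concentrated on degree $d$. For these, $K=0$, and $F(s)=\infty$ unless $s=0$. So $J$ is finite only when the sizes $u_i=|q^i|$ sum to 1, and then (8) gives
$$
J=\big(\tfrac d2-1\big)\sum_iu_i\log(1/u_i).
$$
The vector $(u,\dots,u,1-ju)$ majorises every probability vector with largest entry $u$. It therefore has the least entropy among them.

For part 4, the upper bound follows from (9) and the first inequality of Lemma 8, as in Section 6.2, with no condition on the last block. For the lower bound, repeat Section 6.4 with the blocks for $f$ and $y$ replaced by one block with target $(1-\varepsilon)s$. No connectivity condition is imposed on this block, and Lemma 7 handles its simplicity. ∎
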